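\documentclass[preprint,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Wake-Induced Doubling of Solitonic Phase Shifts in Damped Mechanical Metamaterials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase shift is the main observable of a soliton collision, and it has recently been measured for rarefaction waves in a mechanical lattice. That lattice has friction, but the formula used to describe it assumes none. Here we prove a phase-shift law for long pulses in the infinite damped lattice. It holds for any smooth force law and any number of pulses, throughout the time scale on which they evolve. Friction changes the shift at leading order, because each pulse leaves a wake on which the others travel. In a head-on collision, the frictionless shift is multiplied by an explicit Bessel-function factor. This factor starts below one, equals one when each pulse reaches the starting point of the other, and then increases towards two. The limit is independent of the friction coefficient, the initial distance and the pulse shapes. The relative error is of order $\epsilon^2+\zeta/\epsilon$, where $1/\epsilon$ is the pulse width and $\zeta$ is the damping ratio.
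\end{abstract}

\maketitle

\section{Introduction}

Two solitons that meet head-on emerge with almost unchanged shapes but displaced positions. For weakly nonlinear waves, the displacement is usually computed by letting the phase of each wave depend on the other wave. This method goes back to Oikawa and Yajima~\cite{OY} and Su and Mirie~\cite{SM}.

Miyazawa, Chong, Kevrekidis and Yang~\cite{MCKY} measured such shifts for rarefaction solitary waves in a strain-softening metamaterial. They modeled it as a Fermi--Pasta--Ulam--Tsingou (FPUT) lattice with a dashpot on every particle, and derived a phase-shift formula by a formal Boussinesq expansion. To leading order, their formula says that pulse 1 advances by
\begin{equation}\label{eq:old}
\Phi_1^{0}=\tfrac12\alpha M_2
\end{equation}
sites. Here $\alpha$ is the quadratic stiffness and $M_2$ is the total elongation carried by pulse 2. The derivation omits the dashpots. Their damped simulations give smaller shifts than their undamped ones, and they list the role of dissipation as a direction for further work.

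The closest rigorous results also concern conservative systems. Schneider and Wayne~\cite{SW} justified two uncoupled Korteweg--de Vries (KdV) equations for the FPUT lattice, at an accuracy that does not resolve the shift. Wayne and Wright~\cite{WW} justified the next order, including the transport equations that describe the interaction, for a Boussinesq equation. Wright~\cite{Wr} did so for water waves. Hoffman and Wayne~\cite{HW} proved that small counter-propagating FPUT solitary waves survive their collision for all time.

A separate literature treats one perturbed soliton by formal asymptotics. Such a soliton sheds a low shelf~\cite{KaN,KN} and, in a bidirectional medium, a reflected wave~\cite{Mi}. Ar\'evalo, Gaididei and Mertens~\cite{AGM} studied the tail of a soliton in a damped chain. It is also known that a slowly varying background displaces a soliton~\cite{Ma}.

We show that this wake enters the collision problem at leading order. With damping ratio $\zeta$, its height is only of order $\zeta M_2$. However, the other pulse travels on it for a time of order $1/\zeta$. For a collision at time $t_c$, we prove that Eq.~\eqref{eq:old} must be replaced by
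\begin{equation}\label{eq:new}
\Phi_1(t)=\tfrac12\alpha M_2\,G\bigl(\zeta t_c,\ \zeta(t-t_c)\bigr),
\end{equation}
where, with $I_0$ the modified Bessel function,
\begin{equation}\label{eq:G}
G(U,V)=e^{-U-V}I_0\bigl(2\sqrt{UV}\bigr)+2\int_0^V e^{-U-y}I_0\bigl(2\sqrt{Uy}\bigr)\,dy .
\end{equation}
The shift is measured against the same pulse traveling alone in the same damped lattice. The factor $G$ rises from $e^{-\zeta t_c}$ to $2$, passing through $1$ at $t=2t_c$. The case $\zeta=0$ gives a proof of Eq.~\eqref{eq:old} with relative error $O(\epsilon^2)$. To our knowledge, Eq.~\eqref{eq:new} and the doubling have not been obtained before, even formally.

Section~\ref{sec:setup} describes the model, and Sec.~\ref{sec:approx} gives long-time bounds from a damped KdV approximation. Section~\ref{sec:one} determines the wake of one pulse. Section~\ref{sec:two} treats the interaction and proves the main result, Theorem~\ref{thm:main}. Section~\ref{sec:disc} discusses its scope. The remaining proofs are in the Methods.

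\section{Results}

\subsection{Physical setup and mathematical model}\label{sec:setup}

We consider the infinite chain
\begin{equation}\label{eq:lattice}
\ddot u_n+2\zeta\dot u_n=f(u_{n+1}-u_n)-f(u_n-u_{n-1}),\qquad f(y)=y+\alpha y^2+y^3g(y),
\end{equation}
with $\zeta\ge0$ and $g$ smooth near $0$. This includes the nondimensional hinge model of Ref.~\cite{MCKY} without Taylor truncation; in the notation used there, $\alpha=-\alpha_3>0$. All strains below are small, so we may take $g$ to have compact support.

\subsubsection{Long-wave variables}

For pulses of width $1/\epsilon$, put
\begin{equation}
x=\epsilon n,\quad \tau=\epsilon t,\quad \delta=\epsilon^2,\quad \mu=\zeta/\epsilon,\quad \nu=\delta+\mu .
\end{equation}
The small parameter is $\nu$, and the ratio $\mu/\delta$ is unrestricted. Write $\partial=\partial_x$ and
\[
Dh(x)=\frac{h(x+\epsilon/2)-h(x-\epsilon/2)}{\epsilon},\qquad N(r)=\alpha r^2+\delta r^3g(\delta r).
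\]
Suppose that $w=(r,p)$ solves, for all real $x$,
\begin{equation}\label{eq:F}
\mathcal F(w):=\bigl(\partial_\tau r-Dp,\ \ \partial_\tau p-D[r+\delta N(r)]+2\mu p\bigr)=0 .
\end{equation}
Then
\begin{equation}\label{eq:sample}
u_{n+1}-u_n=\epsilon^2 r\bigl(\epsilon(n+\tfrac12),\epsilon t\bigr),\qquad \dot u_n=\epsilon^2p(\epsilon n,\epsilon t)
\end{equation}
defines an exact solution of Eq.~\eqref{eq:lattice}. Keeping $x$ real involves no approximation, and it gives a meaning to shifts by a fraction of a site.

The operator $D$ is skew-adjoint. It equals $\partial\mathcal M$, where $\mathcal M$ is the average over $[x-\epsilon/2,x+\epsilon/2]$. By Taylor's formula, $P:=D-\partial$ is a weighted average of $\delta\partial^3/24$ over the same interval.

\subsubsection{Initial pulses and notation}

Fix $T>0$, $0<\kappa\le1$ and a number $J$ of pulses. Pulse $j$ starts at $x_j=\epsilon n_j$, with $n_j$ real, and moves in the direction $\sigma_j=\pm1$. Let $w_j=(r_j,p_j)$ be the exact solution of Eq.~\eqref{eq:F} with
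\begin{equation}\label{eq:data}
r_j(x,0)=\varphi_j(x-x_j),\qquad p_j(x,0)=(-\sigma_j\varphi_j+\nu\psi_j)(x-x_j).
\end{equation}
The profiles $\varphi_j,\psi_j$ lie in a fixed bounded subset of Schwartz space. We assume
\begin{equation}\label{eq:sep}
|x_i-x_j|\ge d:=\nu^{-\kappa}\qquad(i\ne j),
\end{equation}
where $\kappa$ may be arbitrarily small. We study the solution $w$ with initial data $\sum_jw_j(0)$ on the interval
\begin{equation}
0\le\tau\le\tau_*:=T/\nu,\qquad\text{that is,}\qquad 0\le t\le T/(\zeta+\epsilon^3).
\end{equation}
The elongation of pulse $j$ is $M_j=\epsilon\bar\varphi_j$, where $\bar\varphi_j=\int\varphi_j\,dx$.

The solitons of Ref.~\cite{MCKY} are of this form. They have $\varphi_j=a_j\sech^2(b_jx)$, $b_j^2=2\alpha a_j$, speed $1+O(\delta)$ and $M_j=2\epsilon a_j/b_j$. The shift derived there is $2\epsilon\gamma_1a_2/b_2$ with $\gamma_1=-\alpha/2+O(\epsilon^2)$, and a negative value means an advance. This gives Eq.~\eqref{eq:old}.

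Let $\|\cdot\|_m$ be the $H^m(\mathbb R)$ norm and $\jb{x}=(1+x^2)^{1/2}$. Fix $K\ge3/\kappa$, so that $d^{-K}\le\nu^3$, and define
\begin{gather*}
\xi_j=x-x_j-\sigma_j\tau,\qquad \eta_j=x-x_j+\sigma_j\tau,\qquad \Omega_j=\jb{\xi_j}^{-K}+\jb{\eta_j}^{-K}+\nu,\\
Y_j=\partial_\tau+\sigma_j\partial,\qquad \ell_j=\partial(p_j+\sigma_jr_j).
\end{gather*}
We call the line $\xi_j=0$ the \emph{ray} of pulse $j$. The notation $h\prec\omega$ means that $|\partial^mh|\le C_m\omega$ on $\mathbb R\times[0,\tau_*]$ for every $m\ge0$.

Constants may depend on $f,T,\kappa,K,J,m$ and the set of profiles, but not on $\epsilon$, $\zeta$ or the $x_j$. Each bound holds for $\nu$ below a threshold with the same dependence. The proof of any one bound uses only finitely many derivatives. When treating a single pulse, we drop its index and take $x_j=0$ and $\sigma_j=1$. The general case follows by translation and by the symmetry $(r,p)(x)\mapsto(r,-p)(-x)$.

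\subsection{Multiple-scale expansion and damped KdV approximation}\label{sec:approx}

For $z=(z_1,z_2)$ and a coefficient $c(x,\tau)$, define
\[
\mathcal L_cz=\bigl(\partial_\tau z_1-Dz_2,\ \ \partial_\tau z_2-D[(1+\delta c)z_1]+2\mu z_2\bigr).
\]
The linearization of $\mathcal F$ at $w$ is $\mathcal L_{N'(r)}$. The following energy estimates are of the type used in Refs.~\cite{SW,WW}, and are proved in the Methods.

\begin{lemma}\label{lem:energy}
(a) If $c\prec1$ and $|\partial_\tau c|\le C$, then for $\tau\le\tau_*$,
\[
\|z(\tau)\|_m\le C\Bigl(\|z(0)\|_m+\int_0^\tau\|\mathcal L_cz\|_m\,ds\Bigr).
\]
(b) Let $m\ge2$, and let $\|w^a\|_{m+2}\le C$ on $[0,\tau_*]$. Put
\[
\varrho=\|w(0)-w^a(0)\|_m+\int_0^{\tau_*}\|\mathcal F(w^a)\|_m\,d\tau .
\]
If $\varrho$ is small enough, the solution $w$ of Eq.~\eqref{eq:F} exists on $[0,\tau_*]$ and satisfies $\|w-w^a\|_m\le C\varrho$.
\end{lemma}

In terms of the right- and left-going parts $R=(r-p)/2$ and $L=(r+p)/2$, Eq.~\eqref{eq:F} becomes
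\begin{equation}\label{eq:RL}
\partial_\tau R+DR=\mu(L-R)-\tfrac\delta2DN,\qquad
\partial_\tau L-DL=\mu(R-L)+\tfrac\delta2DN .
\end{equation}
We first bound a single pulse. The weighted estimate is a simple instance of the commuting vector field method~\cite{Kl}.

\begin{proposition}\label{prop:apriori}
Each $w_j$ exists on $[0,\tau_*]$. For every $m$,
\[
\|w_j\|_m+\|\xi_j\partial w_j\|_m\le C,\qquad \|Y_jw_j\|_m+\|\ell_j\|_m\le C\nu .
\]
\end{proposition}

\begin{proof}
Let $A$ solve the damped KdV equation
\begin{equation}\label{eq:kdv}
YA+\tfrac{\delta}{24}\partial^3A+S=0,\qquad S=\mu A+\tfrac{\delta\alpha}{2}\partial(A^2),\qquad A(0)=\varphi .
\end{equation}
The KdV conservation laws give $\|A\|_m\le C$ on $[0,\tau_*]$ (see Methods). Hence $S$ and $YA$ are $O(\nu)$, and $YS$ is $O(\nu^2)$, in every $H^m$. Since $|\widehat{A^2}|\le C\|A\|_0^2$, the Fourier transform of Eq.~\eqref{eq:kdv} gives $|\hat A(k)|\le C$ and $|\hat S(k)|\le C\nu$ for $|k|\le1$.

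Let $\Pi$ project onto $|k|>\nu^{1/2}$, and set $B=-\frac12\partial^{-1}\Pi S$. Then, in every $H^m$,
\[
B=O(\nu^{1/2}),\qquad YB=O(\nu^{3/2}),\qquad (1-\Pi)S=O(\nu^{5/4}).
\]
Insert $(R,L)=(A,B)$ into Eq.~\eqref{eq:RL}. The first residual is $O(\nu^{3/2})$. The second is $-2\partial B-S+O(\nu^{3/2})=O(\nu^{5/4})$. Lemma~\ref{lem:energy}(b) therefore applies with $\varrho=O(\nu^{1/4})$, and gives $\|w\|_m\le C$.

Put $c=N'(r)$. Both $\partial w$ and $Yw$ solve $\mathcal L_cz=0$. Equations~\eqref{eq:F} and \eqref{eq:data} give $Yw(0)=O(\nu)$, so $\|Yw\|_m\le C\nu$ by Lemma~\ref{lem:energy}(a). The same bound follows for $\ell=Yr-Pp$.

Finally, $D(\xi h)=\xi Dh+\mathcal Ch$, where $\mathcal Ch=\frac12[h(x+\epsilon/2)+h(x-\epsilon/2)]$. Thus, in $H^m$,
\[
\mathcal L_c(\xi\partial w)=-\bigl(\partial r+\mathcal C\partial p,\ \partial p+\mathcal C[(1+\delta c)\partial r]\bigr)=-(\ell,\ell)+O(\delta)=O(\nu).
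\]
The weighted norm is finite because, for fixed $\epsilon$, $D$ is bounded on the weighted space. Lemma~\ref{lem:energy}(a) now gives $\|\xi\partial w\|_m\le C$.
\end{proof}

\subsection{One-soliton dynamics}\label{sec:one}

The error of the KdV approximation is too large to resolve a phase shift. We therefore keep the exact solutions $w_j$ and describe them pointwise. Both propositions of this section are proved in the Methods.

\begin{proposition}\label{prop:point}
For each pulse,
\[
w_j\prec\jb{\xi_j}^{-K}+\nu,\qquad \partial w_j\prec\jb{\xi_j}^{-K}+\nu\Omega_j,\qquad \ell_j,\ Y_jr_j\prec\nu\Omega_j .
\]
\end{proposition}

The solution thus consists of a localized core and a wake of height $O(\nu)$. Away from its two edges, $\xi_j=0$ and $\eta_j=0$, the wake has slope $O(\nu^2)$.

The shape of the wake comes from the Green's function of the telegraph equation~\cite{Go,Kac}. Let
\[
\mathcal I(U,V)=I_0\bigl(2\sqrt{UV}\bigr)=\sum_{l\ge0}\frac{(UV)^l}{(l!)^2},
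\]
and write $\mathcal I_U,\mathcal I_V$ for its derivatives in the first and second arguments. For $|x|\le\tau$, define
\begin{equation}\label{eq:W}
W(x,\tau)=\frac\mu2e^{-\mu\tau}\,(\mathcal I+\mathcal I_V)\Bigl(\frac{\mu(\tau+x)}2,\frac{\mu(\tau-x)}2\Bigr).
\end{equation}
We also need
\begin{subequations}\label{eq:GH}
\begin{align}
G(U,V)&=e^{-U}+\int_0^Ve^{-U-y}(\mathcal I+\mathcal I_V)(U,y)\,dy,\label{eq:G2}\\
H(U,V)&=\int_0^Ve^{-U-y}(\mathcal I+\mathcal I_U)(U,y)\,dy .
\end{align}
\end{subequations}
An integration by parts shows that Eq.~\eqref{eq:G2} agrees with Eq.~\eqref{eq:G}.

For $i\ne j$, put $t_{ij}=\sigma_j(n_i-n_j)/2$. This is positive exactly when pulse $i$ starts ahead of pulse $j$. Define $G_{ij}(t)=0$ unless $0<t_{ij}<t$, and in that case set
\begin{equation}\label{eq:Gij}
G_{ij}(t)=\begin{cases}
G\bigl(\zeta t_{ij},\zeta(t-t_{ij})\bigr),&\sigma_i=-\sigma_j,\\
H\bigl(\zeta t_{ij},\zeta(t-t_{ij})\bigr),&\sigma_i=\sigma_j .
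\end{cases}
\end{equation}
We call a time \emph{collision-free} if the rays are pairwise at least $d$ apart in $x$ at that time.

\begin{proposition}\label{prop:ray}
(a) A right-going pulse launched at the origin satisfies
\[
r=\bar\varphi\,W(x,\tau)\one_{|x|<\tau}+O\bigl(\jb{\xi}^{-K}+\nu\Omega\bigr).
\]
(b) If $i\ne j$ and $\tau=\epsilon t\le\tau_*$ is collision-free, then
\[
\int_0^\tau r_i(x_j+\sigma_js,s)\,ds=\tfrac12\bar\varphi_i\,G_{ij}(t)+O(\nu).
\]
\end{proposition}

\subsection{Head-on collision of rarefaction solitons}\label{sec:two}

\subsubsection{Interaction ansatz}

As in Refs.~\cite{OY,SM,MCKY}, we give each pulse a phase that depends on the others. Here the phase multiplies the derivative of an exact damped solution, and it accumulates the whole strain of the other pulses, including their wakes. Put
\[
q_j=\sum_{i\ne j}r_i,\qquad Q=\sum_{i<j}r_ir_j .
\]
Choose a smooth function $\chi$ equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. Let $\chi_j=\chi(\xi_j/d)$, and define
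\begin{equation}\label{eq:theta}
\theta_j=\sigma_j\alpha\chi_j\int_0^\tau q_j\bigl(x-\sigma_j(\tau-s),s\bigr)\,ds,
\qquad\text{so that}\qquad Y_j\theta_j=\sigma_j\alpha\chi_jq_j .
\end{equation}
The ansatz is
\begin{equation}\label{eq:ansatz}
w^a=\sum_jw_j+\delta v,\qquad v=-\sum_j\theta_j\partial w_j-(\alpha Q,0).
\end{equation}

\begin{theorem}\label{thm:approx}
The solution $w$ exists on $[0,\tau_*]$. On this whole interval, including during collisions, $\|w-w^a\|_m\le C\delta\nu$ for every $m$.
\end{theorem}

\begin{proof}
\emph{Step 1: bounds on the phases.}
Consider a line $\xi_j=\text{const}$ in the strip $|\xi_j|\le d/2$, and let $i\ne j$. Along this line, one of $\xi_i,\eta_i$ is constant with modulus at least $d/2$. The other changes at rate $2$. Hence $\int\Omega_i\,ds\le C$ along the line. Since $r_i\prec\Omega_i$, we get $\theta_j\prec1$.

If $\sigma_i=\sigma_j$, then $\partial r_i\prec\nu\Omega_i$ in the strip, so $\int\partial r_i\,ds\prec\nu$. If $\sigma_i=-\sigma_j$, we use $2\sigma_j\partial=Y_j-Y_i$ to obtain
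\[
2\sigma_j\int_0^\tau\partial r_i\,ds=r_i(x,\tau)-\varphi_i(\xi_j+x_j-x_i)-\int_0^\tau Y_ir_i\,ds\prec\jb{\xi_i}^{-K}+\nu .
\]
Together with Eq.~\eqref{eq:theta}, this gives
\begin{equation}\label{eq:dtheta}
\partial\theta_j,\ \partial_\tau\theta_j\prec\one_{|\xi_j|\le d/2}\Bigl(\sum_{i\ne j}\jb{\xi_i}^{-K}+\nu+d^{-1}\one_{|\xi_j|>d/4}\Bigr).
\end{equation}

\emph{Step 2: negligible products.}
Call $h$ \emph{negligible} if $\int_0^{\tau_*}\|h\|_m\,d\tau\le C\nu$ for every $m$. Write $\equiv$ for equality up to negligible terms. This class is preserved by $\partial$, by $D$, and by multiplication by functions $\prec1$. We claim that
\begin{equation}\label{eq:rule}
h\prec\nu\Omega_j\quad\Longrightarrow\quad r_ih\equiv0\ \ (i\ne j),\qquad h\,\partial\theta_j\equiv0,\qquad h\,\partial_\tau\theta_j\equiv0 .
\end{equation}
After removing the factor $\nu$, we must bound the time integrals of the $L^2$ norms of three kinds of terms by a constant.

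(i) The constant $\nu$ in $\Omega_j$ multiplies $r_i$, a derivative of $r_i$, or a derivative of $\theta_j$. These are bounded in $L^2$ by Proposition~\ref{prop:apriori} and Eq.~\eqref{eq:dtheta}. Likewise, the constant $\nu$ in their pointwise bounds multiplies $\jb{\xi_j}^{-K}+\jb{\eta_j}^{-K}$. Each such term contributes $O(\nu\tau_*)=O(1)$.

(ii) The product of $\jb{\xi_i}^{-K}$ with $\jb{\xi_j}^{-K}$ or $\jb{\eta_j}^{-K}$ has $L^2$ norm $O(\jb{\rho}^{-K})$, where $\rho$ is the signed distance between the two centers. Either $\rho$ changes at rate $2$, or it is constant with $|\rho|\ge d$. The time integral is $O(1)$ in both cases.

(iii) The last term of Eq.~\eqref{eq:dtheta} contributes $O(d^{-K}\tau_*)$ against $\jb{\xi_j}^{-K}$. Against $\jb{\eta_j}^{-K}$ it contributes $O(1)$, because the line $\eta_j=0$ crosses the strip in a time $O(d)$.

This proves Eq.~\eqref{eq:rule}. Since $\delta w_j\prec\nu\Omega_j$, it follows that $\delta r_ir_j\equiv0$ for $i\ne j$. In particular, $\delta Q\equiv0$ and $PQ\equiv0$.

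We also need a product rule for $D$. For fixed $x$, let $F(y)=[\theta_j(x+y)-\theta_j(x)]h(x+y)$. Then
\[
D(\theta_jh)-\theta_jDh=\frac{F(\epsilon/2)-F(-\epsilon/2)}\epsilon=h\,\partial\theta_j+O\Bigl(\delta\sup_{|y|\le\epsilon/2}|F'''(y)|\Bigr).
\]
Every term of $F'''$ contains an increment or a derivative of $\theta_j$. The same holds after differentiating in $x$. The estimates (i)--(iii) are unaffected by shifts of at most $\epsilon/2$, so
\begin{equation}\label{eq:leibniz}
h\prec\Omega_j\quad\Longrightarrow\quad D(\theta_jh)\equiv\theta_jDh+h\,\partial\theta_j .
\end{equation}

\emph{Step 3: the residual.}
Let $\tilde r=\sum_jr_j$ and $c_j=N'(r_j)$. Since $\mathcal F(w_j)=0$,
\[
\delta^{-1}\mathcal F(w^a)=\mathcal L_0v-\Bigl(0,\ D\Bigl[N(\tilde r+\delta v_1)-\sum_jN(r_j)\Bigr]\Bigr).
\]
We simplify the bracket with three observations. First, $N(\tilde r)-\sum_jN(r_j)-2\alpha Q$ is a sum of terms $\delta r_ir_j$, $i\ne j$, with coefficients $\prec1$. This follows by repeated use of the identity $F(a+b)-F(a)-F(b)=ab\int_0^1\!\int_0^1F''(sa+s'b)\,ds\,ds'$ for $F(r)=r^3g(\delta r)$. Second, $N(\tilde r+\delta v_1)-N(\tilde r)-\delta N'(\tilde r)v_1$ is $O(\delta^2)$ in $H^m$, and hence negligible. Third, $N'(\tilde r)-c_j$ is $q_j$ times a function $\prec1$. By Step 2,
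\[
N(\tilde r+\delta v_1)-\sum_jN(r_j)\equiv2\alpha Q-\delta\sum_jc_j\theta_j\partial r_j .
\]
Consequently,
\begin{equation}\label{eq:res}
\delta^{-1}\mathcal F(w^a)\equiv-\sum_j\mathcal L_{c_j}(\theta_j\partial w_j)-\alpha\mathcal L_0(Q,0)-(0,2\alpha\partial Q).
\end{equation}

Now $\mathcal L_{c_j}\partial w_j=0$, and $\partial p_j=-\sigma_j\partial r_j+\ell_j$ with $\ell_j\prec\nu\Omega_j$. Equations~\eqref{eq:leibniz} and \eqref{eq:rule} give
\begin{align*}
\mathcal L_{c_j}(\theta_j\partial w_j)
&\equiv\bigl(\partial_\tau\theta_j\,\partial r_j-\partial\theta_j\,\partial p_j,\ \ \partial_\tau\theta_j\,\partial p_j-\partial\theta_j\,\partial r_j\bigr)\\
&\equiv(Y_j\theta_j)\,\partial r_j\,(1,-\sigma_j)\ \equiv\ \alpha q_j\partial r_j\,(\sigma_j,-1).
\end{align*}
The last step uses $(1-\chi_j)\partial r_j\prec\nu\Omega_j$. Also $\partial Q=\sum_jq_j\partial r_j$ and $q_jY_jr_j\equiv0$, so
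\[
\mathcal L_0(Q,0)=(\partial_\tau Q,-DQ)\equiv-\sum_jq_j\partial r_j\,(\sigma_j,1).
\]
In Eq.~\eqref{eq:res}, the coefficient of $\alpha q_j\partial r_j$ is therefore
\[
-(\sigma_j,-1)+(\sigma_j,1)-(0,2)=0 .
\]
Thus $\int_0^{\tau_*}\|\mathcal F(w^a)\|_m\,d\tau\le C\delta\nu$. The initial mismatch is $(\delta\alpha Q(0),0)=O(\delta d^{-K})$, and $w^a$ is bounded in every $H^m$. Lemma~\ref{lem:energy}(b) completes the proof.
\end{proof}

\subsubsection{The phase-shift law}

\begin{theorem}\label{thm:main}
Assume Eqs.~\eqref{eq:data} and \eqref{eq:sep}, and define
\begin{equation}\label{eq:law}
\Phi_j(t)=\frac\alpha2\sum_{i\ne j}M_i\,G_{ij}(t).
\end{equation}
For each $m\ge0$ there are $\nu_0,C>0$ with the following property. If $\nu=\epsilon^2+\zeta/\epsilon\le\nu_0$, then at every collision-free time $t\le T/(\zeta+\epsilon^3)$,
\begin{equation}\label{eq:main}
\sup_x\Bigl|\partial^m\Bigl[w(x,\epsilon t)-\sum_jw_j\bigl(x-\sigma_j\epsilon\Phi_j(t),\epsilon t\bigr)\Bigr]\Bigr|\le C\epsilon^2\nu .
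\end{equation}
Thus pulse $j$ is advanced by $\Phi_j(t)$ sites relative to its motion alone. The error in the lattice strains and velocities is $O(\epsilon^4\nu)$.
\end{theorem}

\begin{proof}
Let $\theta_j^0$ be the value of $\theta_j$ on the ray $\xi_j=0$. At a collision-free time, $Q\prec\nu$, and Eq.~\eqref{eq:dtheta} gives $\partial\theta_j\prec\nu$ for $|\xi_j|\le d/4$. In that region, $|\theta_j-\theta_j^0|\le C\min(1,\nu|\xi_j|)$ and $\partial w_j\prec\jb{\xi_j}^{-K}+\nu$. Outside it, $\partial w_j\prec\nu$. Hence $(\theta_j-\theta_j^0)\partial w_j\prec\nu$ everywhere.

Theorem~\ref{thm:approx} and Sobolev embedding now give
\[
w-\sum_j\bigl(w_j-\delta\theta_j^0\partial w_j\bigr)\prec\delta\nu .
\]
By Proposition~\ref{prop:ray}(b), $\delta\theta_j^0=\sigma_j\epsilon\Phi_j+O(\delta\nu)$. Taylor's formula, whose remainder is $O(\delta^2)$, gives Eq.~\eqref{eq:main}.
\end{proof}

The error is small enough to determine the shift. Suppose that $\|\varphi_j'\|_0$ is bounded below. The energy identity \eqref{eq:E} in the Methods, applied to $\partial w_j$, gives $\dot E\ge-C\nu E$. So $\|\partial w_j\|_0$ stays bounded below. By Proposition~\ref{prop:apriori}, the same is true of $\max|\partial r_j|$ over a window of fixed width around the ray. Any other shifts of size $O(\epsilon)$ that satisfy Eq.~\eqref{eq:main} must therefore equal $\Phi_j+O(\epsilon\nu)$. Relative to the scale $\epsilon$ of the shift, the error is $O(\nu)$.

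\begin{corollary}\label{cor}
For two pulses that collide head-on at time $t_c$, the shift after the collision is given by Eq.~\eqref{eq:new}. The function $G(U,V)$ is strictly increasing in $V$, and
\begin{equation}\label{eq:values}
G(U,0)=e^{-U},\qquad G(U,U)=1,\qquad G(U,\infty)=H(U,\infty)=2 .
\end{equation}
\end{corollary}

\begin{proof}
Here $t_{21}=t_c$. The monotonicity and the first value follow from Eq.~\eqref{eq:G2}. Let $Z_U,Z_V$ be independent Poisson variables with means $U,V$. Since $\int_0^Ve^{-y}y^l\,dy/l!=\Pr(Z_V>l)$, termwise integration in Eq.~\eqref{eq:G} gives
\[
G=\Pr(Z_V=Z_U)+2\Pr(Z_V>Z_U)=1+\Pr(Z_V>Z_U)-\Pr(Z_V<Z_U).
\]
In the same way, $H=\Pr(Z_V>Z_U)+\Pr(Z_V>Z_U+1)$. Symmetry gives $G(U,U)=1$, and letting $V\to\infty$ gives the limits.
\end{proof}

Equation~\eqref{eq:values} describes three stages. Just after the collision, the shift is reduced by the factor $e^{-\zeta t_c}$. At $t=2t_c$, when each ray reaches the starting point of the other, the wake has made up this loss. The shift then keeps growing towards $\alpha M_2=2\Phi_1^0$. For example, with $\zeta t_c=1/2$ the ratio $\Phi_1/\Phi_1^0$ runs from about $0.61$ through $1$ to $2$. If $\zeta/\epsilon^3$ is bounded below, every fixed pair $(U,V)$ is reached by taking $T$ large. The doubling is the limit in which first $\nu\to0$ and then $V\to\infty$.

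For a head-on pair, the law also gives the displacement of the crest. On $|\xi_1|\le d/4$, at a collision-free time, $\partial r_2\prec\nu^2$. Hence $\partial r-\partial r_1(\,\cdot-\sigma_1\epsilon\Phi_1)\prec\nu^2$ there. By the implicit function theorem, a crest of $r_1$ whose curvature is bounded away from zero advances by $\Phi_1+O(\nu^2/\epsilon)$ sites. This error is $O(\epsilon^3)$ when $\zeta=O(\epsilon^3)$.

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:main} replaces the formal, frictionless formula of Ref.~\cite{MCKY} with a law proved for the damped lattice itself. Friction changes the leading term once $\zeta t$ is of order one, even though it has almost no effect during the collision. The jump across the collision is reduced by $e^{-\zeta t_c}$. This agrees in direction with the difference between the damped and undamped simulations in Fig.~5b of Ref.~\cite{MCKY}.

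Kac's random-walk picture of the telegraph equation~\cite{Kac} explains the factor two informally. Each element of elongation moves at speed $\pm1$ and reverses at rate $\zeta$. Seen from a right-going ray, it either moves backward at speed $2$ or rests. To cross a unit length in that frame, it spends a time $1/2$ moving. It also makes $\zeta/2$ stops on average, each of mean duration $1/\zeta$. The time at rest therefore equals the time in motion for every $\zeta>0$. Equation~\eqref{eq:old} counts only the time in motion.

The law has several further consequences. Shifts caused by different pulses add, even when several collisions occur at once. A pulse is shifted by any pulse that starts ahead of it, including one that travels in the same direction and is never met. Its limiting advance is $\alpha$ times the total elongation initially ahead of it. On-site and off-site collisions obey the same law, since the $n_j$ are arbitrary real numbers. Finally, mirror-symmetric data keep the middle particle at rest, so Eq.~\eqref{eq:new} also describes reflection from a clamped end.

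The result is asymptotic, and its constants depend on $T$. It concerns pulses prescribed as initial data on an infinite chain. The experiment of Ref.~\cite{MCKY} uses a boundary-driven chain of 50 particles and pulses only a few sites wide, so we make no quantitative claim about those data. A direct test would compare runs with and without the second pulse, in a chain long enough to follow the first pulse beyond $2t_c$. Open problems include (1) the driven finite chain, (2) times of order $1/\zeta$ when $\zeta\ll\epsilon^3$, and (3) pulses of large amplitude.

\section*{Methods}

\subsection*{Energy estimates}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Let $E=\int[(1+\delta c)z_1^2+z_2^2]\,dx$ and $\mathcal L_cz=(F_1,F_2)$. Because $D$ is skew-adjoint,
\begin{equation}\label{eq:E}
\dot E=\int\bigl[\delta(\partial_\tau c)z_1^2-4\mu z_2^2+2(1+\delta c)z_1F_1+2z_2F_2\bigr]dx .
\end{equation}
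Since $\delta\tau_*\le T$, Gronwall's inequality proves (a) for $m=0$. This case needs only bounds on $c$ and $\partial_\tau c$. Differentiating $l\le m$ times adds the source $(0,\delta D[\partial^l,c]z_1)$. Its $L^2$ norm is at most $C\delta\|z\|_m$, because $\|Dh\|_0\le\|\partial h\|_0$. A second use of Gronwall's inequality proves (a).

For (b), note that Eq.~\eqref{eq:F} is an ordinary differential equation in $H^m$ for fixed $\epsilon$. Its solution persists while its norm is bounded. Put $z=w-w^a$ and $c=N'(r)$. For $l\le m$,
\[
\mathcal L_c\partial^lz=(0,\delta Dh_l)-\partial^l\mathcal F(w^a),\qquad h_l=\partial^l[N(r)-N(r^a)]-c\,\partial^lz_1 .
\]
While $\|z\|_m\le1$, both $c$ and $\partial_\tau c=N''(r)Dp$ are bounded. Every term of $\partial h_l$ contains $z_1$ or one of its derivatives as a factor. These derivatives have order at most $m$, and at most one factor has order $m$. Hence $\|\partial h_l\|_0\le C\|z\|_m$. The case $m=0$ of (a) gives
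\[
\|z(\tau)\|_m\le C\varrho+C\delta\int_0^\tau\|z\|_m\,ds,
\]
so $\|z\|_m\le C\varrho$. For small $\varrho$, this keeps $\|z\|_m<1$ up to $\tau_*$.
\end{proof}

For Eq.~\eqref{eq:kdv} we use two classical facts~\cite{MGK,BS}. First, KdV is locally well posed in $H^m$ for $m\ge2$, with a lifespan controlled by the norm of the data. A linear damping term does not affect this. Second, for each $m\ge0$, KdV conserves a functional $\mathcal H_m=\|\partial^mA\|_0^2+\mathcal R_m$, where $\mathcal R_m$ is a finite sum of integrals of monomials in $A$ and its derivatives. Here $\mathcal R_0=0$, and $\mathcal R_1$ is a multiple of $\int A^3$, which is $O(\|A\|_0^{5/2}\|\partial A\|_0^{1/2})$. For $m\ge2$, each term of $\mathcal R_m$ is bounded by a constant times a power of $\|A\|_{m-1}$.

In Eq.~\eqref{eq:kdv}, $\delta$ multiplies the entire KdV vector field, so $\mathcal H_m$ does not depend on $\delta$ or $\mu$. Only the damping changes $\mathcal H_m$. Its contribution to $\dot{\mathcal H}_m$ is $-\mu$ times the sum of the monomial terms, each weighted by its degree. By induction on $m$, $|\dot{\mathcal H}_m|\le C\mu(1+|\mathcal H_m|)$. Since $\mu\tau_*\le T$, all norms $\|A\|_m$ are uniformly bounded on $[0,\tau_*]$.

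\subsection*{Pointwise estimates}

\subsubsection*{Linear propagator}

Let $\omega$ be a finite sum of nonnegative constants and weights $\jb{x-x_0}^{-q}$. We claim that
\begin{equation}\label{eq:transport}
h\prec\omega,\quad|y|\le\tau_*\quad\Longrightarrow\quad e^{-yD}h\prec\omega(\,\cdot-y).
\end{equation}
Indeed, $e^{-yD}$ is translation by $y$ composed with $e^{-yP}$. The latter has symbol $e^{-\mathrm iy\phi(k)}$, where $\phi(k)=(2/\epsilon)\sin(\epsilon k/2)-k$. Every derivative of $\phi$ of order at least one is $O(\delta\jb{k}^2)$, and $\delta|y|\le T$. So the $l$th derivative of the symbol is $O(\jb{k}^{2l})$. It follows that $e^{-yP}(1-\partial^2)^{-l-1}$ has a convolution kernel of size $O(\jb{x}^{-l})$. Applying this operator to $(1-\partial^2)^{l+1}h$, with $l$ large, proves Eq.~\eqref{eq:transport}.

The propagator of the linear part of Eq.~\eqref{eq:RL} is
\begin{equation}\label{eq:prop}
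e^{-\mu\tau}\begin{pmatrix}e^{-\tau D}&0\\0&e^{\tau D}\end{pmatrix}+\mathcal W(\tau),\qquad
\mathcal W(\tau)=\int_{-\tau}^\tau\mathsf W(y,\tau)e^{-yD}\,dy,
\end{equation}
where
\[
\mathsf W(y,\tau)=\frac\mu2e^{-\mu\tau}\begin{pmatrix}\mathcal I_V&\mathcal I\\ \mathcal I&\mathcal I_U\end{pmatrix}
\quad\text{at}\quad(U,V)=\Bigl(\frac{\mu(\tau+y)}2,\frac{\mu(\tau-y)}2\Bigr).
\]
With $\partial$ in place of $D$, this is the classical Green's function of the telegraph system~\cite{Go,Kac}. In Fourier space it is an identity for each purely imaginary value of the symbol, so it also holds for $D$.

For $|y|\le\tau\le\tau_*$ we have $|\mathsf W|\le C\mu$ and $|\partial_y\mathsf W|\le C\mu^2$. Integration by parts gives
\begin{equation}\label{eq:WD}
\mathcal W(\tau)D=\mathsf W(-\tau,\tau)e^{\tau D}-\mathsf W(\tau,\tau)e^{-\tau D}+\int_{-\tau}^\tau\partial_y\mathsf W\,e^{-yD}\,dy .
\end{equation}
For Schwartz data $h$, Eqs.~\eqref{eq:transport} and \eqref{eq:WD}, together with $\partial=D-P$, yield
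\begin{equation}\label{eq:linwake}
\mathcal Wh\prec\nu,\qquad\partial\mathcal Wh\prec\nu\Omega .
\end{equation}

\subsubsection*{Proof of Proposition~\ref{prop:point}}

The data are $R_0=\varphi-\nu\psi/2$ and $L_0=\nu\psi/2$. Write $N(s)$ for $N(r(\cdot,s))$. Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
\binom RL=\binom{e^{-\tau(\mu+D)}R_0-D\Gamma_+}{e^{-\tau(\mu-D)}L_0+D\Gamma_-}+\mathcal W(\tau)\binom{R_0}{L_0}+\mathcal E,
\end{equation}
where
\[
\Gamma_\pm=\frac\delta2\int_0^\tau e^{-(\tau-s)(\mu\pm D)}N(s)\,ds,\qquad
\mathcal E=\frac\delta2\int_0^\tau\mathcal W(\tau-s)D\binom{-N(s)}{N(s)}ds .
\]
Suppose that $N\prec\jb{\xi}^{-q}+\lambda$, with $q\ge1$ and $\lambda\ge0$. Let $\Lambda$ be the largest integral of $\jb{x}^{-q}+\lambda$ over an interval of length $2\tau_*$. Equations~\eqref{eq:transport} and \eqref{eq:WD} give
\begin{equation}\label{eq:boot}
\Gamma_+\prec\jb{\xi}^{-q}+\lambda,\qquad\Gamma_-\prec\delta\Lambda,\qquad\mathcal E\prec\nu\bigl(\jb{\xi}^{-q}+\lambda\bigr)+\nu^2\Lambda .
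\end{equation}
Therefore $w\prec\jb{\xi}^{-q}+\lambda+\nu+\nu\Lambda$. On the other hand, $w\prec\omega$ with $\omega$ bounded implies $N\prec\omega^2$. We iterate these two implications.

To start, let $h$ be any $x$-derivative of $r$ or $p$, including order zero. Proposition~\ref{prop:apriori} gives
\[
|\xi|h^2\le\int\bigl(h^2+2|\xi h\,\partial h|\bigr)\,dx\le C .
\]
So $w\prec\jb{\xi}^{-1/2}$, and we may take $(q,\lambda)=(1,0)$. Then $\Lambda=O(\log(1/\nu))$, and $w\prec\jb{\xi}^{-1}+\nu^{1/2}$. Next we may take $(q,\lambda)=(2,\nu)$. Then $\Lambda=O(1)$, and $w\prec\jb{\xi}^{-2}+\nu$. Each further step has $\lambda=\nu^2$ and doubles $q$. After finitely many steps,
\begin{equation}\label{eq:final}
w\prec\jb{\xi}^{-K}+\nu,\qquad N,\ \Gamma_+\prec\jb{\xi}^{-K}+\nu^2,\qquad\mathcal E\prec\nu\Omega .
\end{equation}

It remains to improve the bound on $D\Gamma_-$. Since $Yr\prec\nu$ by Proposition~\ref{prop:apriori},
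\[
\tilde N:=(\partial_\tau+D+\mu)N=N'(r)Yr+PN+\mu N\prec\nu\bigl(\jb{\xi}^{-K}+\nu\bigr).
\]
The $s$-derivative of $e^{-(\tau-s)(\mu-D)}N(s)$ is $e^{-(\tau-s)(\mu-D)}(\tilde N-2DN)$. Integrating this identity gives
\begin{equation}\label{eq:Gminus}
D\Gamma_-=\frac\delta4\Bigl[e^{-\tau(\mu-D)}N(0)-N(\tau)+\int_0^\tau e^{-(\tau-s)(\mu-D)}\tilde N(s)\,ds\Bigr]\prec\delta\Omega .
\end{equation}
Equations~\eqref{eq:linwake}, \eqref{eq:duhamel}, \eqref{eq:final} and \eqref{eq:Gminus} now give $\partial L\prec\nu\Omega$ and $\partial R\prec\jb{\xi}^{-K}+\nu\Omega$. Finally, $\ell=2\partial L$ and $Yr=\ell+Pp$, so both are $\prec\nu\Omega$. \qed

\subsection*{Evaluation of the ray integrals}

We use an elementary estimate. Let $[y_0,y_1]$ have length $O(1/\nu)$. Let $\beta,\gamma$ be $C^1$ functions on it, with $|\beta|\le C$, $|\beta'|\le C\nu$ and
\[
\gamma(y)=\bar\varphi\,\one_{y<y_*}+O\bigl(\jb{y-y_*}^{-K}+\nu^2\bigr).
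\]
Integrating by parts and replacing $\gamma$ by the step function gives
\begin{equation}\label{eq:step}
-\int_{y_0}^{y_1}\beta\gamma'\,dy=\bar\varphi\,\beta(y_*)\one_{y_0<y_*<y_1}+O\bigl(\nu+\jb{y_*-y_0}^{-K}+\jb{y_*-y_1}^{-K}\bigr).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:ray}]
(a) Add the two components of Eq.~\eqref{eq:duhamel}. The terms containing $\psi$, $D\Gamma_-$ or $\mathcal E$ are $O(\nu\Omega)$, so
\[
r=\mathcal A+\int_{-\tau}^\tau W(y,\tau)e^{-yD}\varphi\,dy+O(\nu\Omega),
\]
where the core is
\[
\mathcal A=e^{-\tau(\mu+D)}\varphi-D\Gamma_+\prec\jb{\xi}^{-K}+\nu^2 .
\]
Let $\Theta_y(x)=\int_{-\infty}^xe^{-yD}\varphi$. The operator $e^{-yD}$ preserves the integral, and $\partial_y\Theta_y=-D\Theta_y$. By Eq.~\eqref{eq:transport},
\[
\Theta_y(x)=\bar\varphi\,\one_{y<x}+O\bigl(\jb{x-y}^{-K}\bigr),\qquad
e^{-yD}\varphi=-\partial_y\Theta_y+O\bigl(\delta\jb{x-y}^{-K}\bigr).
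\]
If $\mu=0$, then $W=0$. Otherwise, apply Eq.~\eqref{eq:step} with $\beta=W/\mu$ and $\gamma(y)=\Theta_y(x)$. In both cases,
\begin{equation}\label{eq:split}
r=\mathcal A+\bar\varphi\,W(x,\tau)\one_{|x|<\tau}+O(\nu\Omega),
\end{equation}
which proves (a).

(b) Take pulse $i$ to be right-going and launched at the origin. The ray of pulse $j$ is then $x=x_*\pm s$, with $|x_*|\ge d$. The error term in Eq.~\eqref{eq:split} integrates to $O(\nu)$ along this ray.

Consider first the opposing ray $x=x_*-s$. Put $\Psi=e^{-\mu\tau}\Theta_\tau-\mathcal M\Gamma_+$. Then $\partial\Psi=\mathcal A$, and
\[
(Y+\mu)\Psi=-P\Psi-\tfrac\delta2\mathcal MN\prec\delta\bigl(\jb{\xi}^{-K}+\nu^2\bigr).
\]
The function $\gamma(s)=e^{\mu s}\Psi(x_*-s,s)$ satisfies the hypothesis of Eq.~\eqref{eq:step} with $y_*=x_*/2$. Its derivative is $e^{\mu s}[(Y+\mu)\Psi-2\mathcal A]$. Since $\tau$ is collision-free, $|x_*-2\tau|\ge d$. Therefore
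\[
\int_0^\tau\mathcal A(x_*-s,s)\,ds=-\frac12\int_0^\tau e^{-\mu s}\gamma'(s)\,ds+O(\nu)
=\frac{\bar\varphi}2e^{-\mu x_*/2}\one_{0<x_*<2\tau}+O(\nu).
\]
The ray lies in the wake exactly when $0<x_*<2s$. There, the arguments of $\mathcal I$ in Eq.~\eqref{eq:W} are $U=\mu x_*/2$ and $y=\mu(s-x_*/2)$. With $V=\mu(\tau-x_*/2)$, the wake contributes
\[
\frac{\bar\varphi}2\int_0^Ve^{-U-y}(\mathcal I+\mathcal I_V)(U,y)\,dy .
\]
For $0<x_*<2\tau$, the core and the wake together give $\frac12\bar\varphi\,G(U,V)$.

On the parallel ray $x=x_*+s$, we have $\mathcal A=O(\nu^2)$, so the core contributes $O(\nu)$. The ray lies in the wake exactly when $0<-x_*<2s$. Now the second argument of $\mathcal I$ is the constant $U=\mu|x_*|/2$, and the first is $y=\mu(s-|x_*|/2)$. By the symmetry of $\mathcal I$, the wake contributes $\frac12\bar\varphi\,H(U,V)$, with $V=\mu(\tau-|x_*|/2)$.

In both cases $U=\zeta t_{ij}$ and $V=\zeta(t-t_{ij})$, as required by Eq.~\eqref{eq:Gij}.
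\end{proof}

\section*{Data availability}
This work is analytical. No experimental or numerical data were generated.

\end{document}
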